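# Sharp rank bounds for operators that almost commute with projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcoux, Popov and Radjavi proved that an operator $T$ having finite-rank commutators with all projections of a masa is a finite-rank perturbation of an element of the masa. If $\kappa$ is the largest rank of a corner $P^\perp TP$, their perturbation has rank at most $6\kappa$, or $3\kappa$ for atomic masas. We show that the optimal bound for a masa with $m$ atoms is $\kappa+\min(\kappa,m)\le 2\kappa$, and that it is achieved without increasing the norm. This follows from an exact min–max formula for $\kappa$. We also extend the theorem to all von Neumann algebras, where the optimal constant is $4$.

## 1. Introduction

Hilbert spaces are complex and need not be separable. For a von Neumann algebra $M\subseteq B(H)$ and $T\in B(H)$, put
$$
\kappa(T)=\sup\{\operatorname{rk}(P^\perp TP):P\in M\text{ a projection}\},\qquad
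\rho(T)=\min_{S\in M'}\operatorname{rk}(T-S),
$$
where $P^\perp=1-P$. Clearly $\kappa(T)\le\rho(T)$, and
$$
\operatorname{rk}[T,P]=\operatorname{rk}(P^\perp TP)+\operatorname{rk}(PTP^\perp)\le2\kappa(T).\tag{1}
$$
We say that $T$ *almost commutes* with $M$ if $[T,P]$ has finite rank for each projection $P\in M$. No uniform bound is assumed. A *masa* is a von Neumann algebra $\mathcal D$ with $\mathcal D'=\mathcal D$. Its minimal projections, or *atoms*, have rank one.

### Previous results

Johnson and Parrott [JP] and Popa [Po] showed that an operator commuting with $M$ modulo the compact operators is a compact perturbation of an element of $M'$.

The main theorem of Marcoux, Popov and Radjavi [MPR, §4] is a finite-rank analogue for masas on separable spaces. If $T$ almost commutes with the masa, then $\kappa(T)<\infty$ and $\rho(T)\le6\kappa(T)$. The constant is $3$ for atomic masas and $1$ for masas without atoms. For finite matrices over any field, Karam [Ka, §4] calls $\rho$ and $\kappa$ the *essential rank* and the *disjoint rank*, and also obtains the constant $3$. I know of no better bound in the atomic case.

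Kazhdan and Polishchuk [KP] studied subspaces and operators that are almost invariant under a group. Polishchuk and Ryan [PR, Theorem 3.1] recently obtained the sharp bound for a subspace with finite orbit. Applied to the graph of $T$ and the self-adjoint unitaries of a finite-dimensional abelian algebra, their theorem yields the constant $4$. It does not apply directly to the self-adjoint unitaries of a noncommutative algebra, which do not form a group.

### New results

**Theorem A.** *Let $\mathcal D\subseteq B(H)$ be a masa with $m\in\{0,1,\dots,\infty\}$ atoms, and let $T$ almost commute with $\mathcal D$. Then $\kappa=\kappa(T)$ is finite, and there is $D\in\mathcal D$ with*
$$
\|D\|\le\|T\|,\qquad \operatorname{rk}(T-D)\le\kappa+\min(\kappa,m)\le 2\kappa .
$$
*For every masa on an infinite-dimensional space and every integer $k\geq 0$, some $T$ has $\kappa(T)=k$ and $\rho(T)=k+\min(k,m)$.*

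Behind this is an exact description of the operators with a given value of $\kappa$. For a finite-rank projection $e\in\mathcal D$ and an operator $G$, set
$$
w(e,G)=\operatorname{rk}e+\operatorname{rk}(e^\perp G)+\operatorname{rk}(Ge^\perp).
$$
A *decomposition* of $T$ consists of pairwise orthogonal finite-rank projections $e_1,\dots,e_p\in\mathcal D$, where $p\geq0$, and an identity
$$
T=D+F+\sum_{j=1}^pG_j,\qquad D\in\mathcal D,\quad \operatorname{rk}F<\infty,\quad e_j^\perp G_je_j^\perp=0.\tag{2}
$$
Its *cost* is $\operatorname{rk}F+\sum_j\lfloor w_j/2\rfloor$, where $w_j=w(e_j,G_j)$. Terms with $e_j=0$ vanish and are always discarded.

**Theorem B.** *If $T$ almost commutes with a masa, then $\kappa(T)$ equals the minimum cost of a decomposition of $T$.*

Both this formula and the sharp inequality $\rho\le2\kappa$ also hold for finite matrices over every field (Section 2).

For a general von Neumann algebra $M$, let $z$ be the sum of the minimal central projections $c$ for which $cM$ is finite-dimensional, and let $m=\dim zH$. For a masa, $z$ is the sum of the atoms, so this agrees with the earlier meaning of $m$.

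**Theorem C.** *Let $T$ almost commute with an arbitrary von Neumann algebra $M$. Then $\kappa=\kappa(T)$ is finite, and the following hold.*

1. *There is $S\in M'$ with $\|S\|\le\|T\|$ and $\operatorname{rk}(T-S)\le4\kappa$.*
2. *If $S\in M'$ and $T-S$ has finite rank, then $\operatorname{rk}(T-S)\le\kappa+m$. If $z=0$, such an $S$ is unique and $\operatorname{rk}(T-S)=\kappa$.*

*The constant $4$ cannot be lowered, even for abelian algebras on finite-dimensional spaces.*

The main idea for Theorems A and B is that computing $\kappa$ is a linear matroid parity problem. Section 2 treats matrices, Section 3 general von Neumann algebras, and Section 4 masas. Section 5 proves the sharpness statements.

## 2. Matrices over an arbitrary field

In this section $\mathcal D$ is the algebra of diagonal $n\times n$ matrices over a field $\mathbb K$, and "projection" means a diagonal $0$–$1$ matrix. All the definitions above make sense in this setting.

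**Lemma 2.1.** *Every decomposition of $T$ has cost at least $\kappa(T)$. This holds both for matrices and for masas.*

*Proof.* For projections $P,e\in\mathcal D$ with $e$ of finite rank,
$$
\operatorname{rk}(P^\perp GP)\le\operatorname{rk}(P^\perp e)+\operatorname{rk}(e^\perp G),\qquad
\operatorname{rk}(P^\perp GP)\le\operatorname{rk}(eP)+\operatorname{rk}(Ge^\perp).
$$
Adding gives $\operatorname{rk}(P^\perp GP)\le\lfloor w(e,G)/2\rfloor$. Now apply subadditivity of rank to (2). ∎

We use the following classical theorem [Lo]; see also [LP, Chapter 11].

**Lovász's theorem.** *Let $(\ell_i)_{i\in I}$ be a finite family of two-dimensional subspaces of a finite-dimensional vector space over a field. Call $S\subseteq I$ independent if $\dim\sum_{i\in S}\ell_i=2|S|$. The maximum size of an independent set equals*
$$
\min\Big\{\dim K+\sum_j\Big\lfloor\tfrac12\dim\Big(\big(K+\textstyle\sum_{i\in I_j}\ell_i\big)/K\Big)\Big\rfloor\Big\},
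$$
*where $K$ ranges over all subspaces and $(I_j)$ over all partitions of $I$.*

One-dimensional $\ell_i$ may also be allowed. They lie in no independent set, and they contribute $0$ as singleton classes.

**Proposition 2.2.** *Every $A\in M_n(\mathbb K)$ has a decomposition of cost $\kappa(A)$.*

*Proof.* **Step 1: matroid parity.** Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis, and put
$$\ell_i=\operatorname{span}(\varepsilon_i,A\varepsilon_i).$$
Write $A[S^c,S]$ for the submatrix with rows in $S^c$ and columns in $S$. Then
$$
\dim\sum_{i\in S}\ell_i=|S|+\operatorname{rk}A[S^c,S].
$$
So every independent set has size at most $\kappa(A)$. Conversely, choose a corner $A[S_0^c,S_0]$ of rank $\kappa(A)$, and let $S\subseteq S_0$ index a basis of its column space. Since $S^c\supseteq S_0^c$, the matrix $A[S^c,S]$ has rank $|S|$. Thus $\kappa(A)$ is the maximum size of an independent set.

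Lovász's theorem gives a subspace $K$ and a partition $I_1,\dots,I_p$ of $\{1,\dots,n\}$ such that
$$
\kappa(A)=\dim K+\sum_j\lfloor u_j/2\rfloor,\qquad u_j=\dim\big((K+V_j+AV_j)/K\big).\tag{3}
$$
Here $V_j=\operatorname{span}\{\varepsilon_i:i\in I_j\}$. Let $e_j$ be the projection onto $V_j$.

**Step 2: splitting $A$.** Put $K_j=K\cap V_j$, and choose $K_0$ with $K=K_0\oplus K_1\oplus\dots\oplus K_p$. Let $U_j$ be the sum of $V_j$ and a complement of $K+V_j$ in $K+V_j+AV_j$. Then
$$
V_j\subseteq U_j,\qquad AV_j\subseteq U_j+K,\qquad \dim U_j=u_j+\dim K_j.
$$
Splitting each column of $A$ accordingly, we can write
$$
A=C_0+\sum_{j=1}^p(B_j+C_j),\qquad B_j=B_je_j,\quad \operatorname{ran}B_j\subseteq U_j,\quad \operatorname{ran}C_i\subseteq K_i\ \ (0\le i\le p).
$$
Set $G_j=B_j+C_j$. Its range lies in $U_j$, which contains $V_j$, so $\operatorname{rk}e_j+\operatorname{rk}(e_j^\perp G_j)\le\dim U_j$. Also $G_je_j^\perp=C_je_j^\perp$ has rank at most $\dim K_j$. Hence $w(e_j,G_j)\le u_j+2\dim K_j$, and (3) gives
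$$
\operatorname{rk}C_0+\sum_j\lfloor w(e_j,G_j)/2\rfloor\le\kappa(A).\tag{4}
$$

**Step 3: removing $e_j^\perp G_je_j^\perp$.** Fix $(e,G)=(e_j,G_j)$. Write $G$ as a $2\times2$ block matrix relative to $1=e+e^\perp$, and put $s=\operatorname{rk}G_{22}$. Choose $Z$ of rank $s$ with $G_{22}ZG_{22}=G_{22}$. Then
$$
G'=G-\begin{pmatrix}G_{12}\\G_{22}\end{pmatrix}Z\begin{pmatrix}G_{21}&G_{22}\end{pmatrix}
=\begin{pmatrix}*&G_{12}(1-ZG_{22})\\(1-G_{22}Z)G_{21}&0\end{pmatrix}.
$$
The range of $1-ZG_{22}$ is $\ker G_{22}$, so
$$\operatorname{rk}(G'e^\perp)=\dim G_{12}(\ker G_{22})=\operatorname{rk}(Ge^\perp)-s.$$
By transposition, $\operatorname{rk}(e^\perp G')=\operatorname{rk}(e^\perp G)-s$. Thus $w(e,G')=w(e,G)-2s$, while $\operatorname{rk}(G-G')\le s$.

Replace each $G_j$ by $G_j'$ and add the differences to $C_0$. This preserves (4) and produces a decomposition. By Lemma 2.1 its cost is exactly $\kappa(A)$. ∎

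Call a term $G_j$ of a decomposition *closed* if $G_j=e_jG_je_j$, and *open* otherwise. For a closed term, $w_j=\operatorname{rk}e_j$. For an open term and any $D\in\mathcal D$,
$$
\operatorname{rk}(G_j+De_j)\le\operatorname{rk}e_j+\min\{\operatorname{rk}(e_j^\perp G_j),\operatorname{rk}(G_je_j^\perp)\}\le w_j-1.\tag{5}
$$

**Corollary 2.3.** *Over every field, $\rho(A)\le2\kappa(A)$. Equality occurs for every value of $\kappa$.*

*Proof.* Take a decomposition of cost $\kappa(A)$. Subtracting from a closed term the diagonal matrix of its row sums leaves a matrix of rank at most $w_j-1$. Together with (5), this gives
$$\rho(A)\le\operatorname{rk}F+\sum_j(w_j-1)\le2\kappa(A).$$

The $3\times3$ cyclic permutation matrix has $\kappa=1$. However its diagonal is changed, it contains a unitriangular $2\times2$ submatrix. So the direct sum of $k$ copies has $\kappa=k$ and $\rho=2k$. ∎

## 3. Arbitrary von Neumann algebras

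### 3.1 Two lemmas

**Lemma 3.1.** *The algebra $z^\perp M$ contains an abelian von Neumann algebra $\mathcal A$ with unit $z^\perp$ and no minimal projections. Moreover:*

*(a) For each finite-dimensional $R\subseteq z^\perp H$ and each $N\geq 1$, there are projections $p_1,\dots,p_N\in\mathcal A$ with sum $z^\perp$, each injective on $R$.*

*(b) A finite-rank operator $F$ commuting with $\mathcal A$ satisfies $F=zFz$.*

*Proof.* The algebra $z^\perp M$ is a direct sum of infinite-dimensional type I factors and an algebra without minimal projections. Each such factor contains a unital copy of $L^\infty[0,1]$. In the last summand, any maximal abelian $*$-subalgebra has no minimal projections. Take the direct sum of these subalgebras.

(a) Let $(x_i)$ be a basis of $R$. Apply Lyapunov's convexity theorem (the range of a nonatomic finite-dimensional vector measure is convex) repeatedly to $p\mapsto(\langle px_i,x_j\rangle)_{i,j}$. It gives a partition of $z^\perp$ with $\|p_kx\|^2=\|x\|^2/N$ for all $x\in R$ and all $k$.

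(b) Apply (a) with $N=2$ to the $\mathcal A$-invariant space $R=\operatorname{ran}(Fz^\perp)$. The subspace $p_1R\subseteq R$ is killed by $p_2$. Hence $p_1R=0$, and so $R=0$. ∎

For closed subspaces $X,Y$ of a Hilbert space $V$, put
$$
d(X,Y)=\dim X/(X\cap Y)+\dim Y/(X\cap Y).
$$
This satisfies the triangle inequality. The closed subspaces at finite distance from $Y$ form a lattice $[Y]$ under sum and intersection. The next lemma is the minimization device of Polishchuk and Ryan [PR, Lemma 2.1 and Theorem 3.1].

**Lemma 3.2.** *Let $Y_1,\dots,Y_s\in[Y]$ with $s\geq1$, and let $\mathcal L$ be a nonempty sublattice of $[Y]$. Then $\Phi(X)=\sum_id(Y_i,X)$ has a least minimizer on $\mathcal L$, that is, one contained in all the others.*

*Proof.* We first check that
$$
d(Y_i,X\cap X')+d(Y_i,X+X')\le d(Y_i,X)+d(Y_i,X').
$$
Passing to $(X+X'+Y_i)/(X\cap X'\cap Y_i)$, we may assume that all the spaces are finite-dimensional. The inequality then follows from
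$$d(Y_i,X)=\dim Y_i+\dim X-2\dim(X\cap Y_i)$$
and the inclusion $(X\cap Y_i)+(X'\cap Y_i)\subseteq(X+X')\cap Y_i$.

The nonnegative integer-valued function $\Phi$ attains its minimum. By the inequality, the minimizers are closed under intersection. Any two are at distance at most $2\min\Phi$, so there is a minimal one, and it is least. ∎

### 3.2 Almost-invariant subspaces

Fix a closed subspace $Y\subseteq V$ with orthogonal projection $Q$, and put
$$
\partial(a)=\operatorname{rk}(Q^\perp aQ)=\dim\big((Y+aY)/Y\big).
$$
We use the following elementary facts.

- Both $\partial(a+b)$ and $\partial(ab)$ are at most $\partial(a)+\partial(b)$, and $\partial(1-2a)=\partial(a)$.
- The sets $\{a:\partial(a)\le k\}$ are strongly closed.
- For unitary $U$, we have $d(UY,Y)=\partial(U)+\partial(U^*)$.
- If $aL\subseteq L$, then $\partial(a)\le d(Y,L)$, because $a$ maps $Y\cap L$ into $L$.

**Proposition 3.3.** *Let $M\subseteq B(V)$ be a von Neumann algebra with $\partial(P)<\infty$ for every projection $P\in M$. Then $\lambda=\sup_P\partial(P)$ is finite, and some closed $M$-invariant subspace $L$ satisfies $d(Y,L)\le2\lambda$.*

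*Proof.* **Step 1: finite-dimensional $M$.** Write $M\cong\bigoplus_{j=1}^pM_{n_j}(\mathbb C)$. Since finitely many projections span $M$, the function $\partial$ is bounded on $M$. In particular, the unitaries of $M$ preserve $[Y]$.

On $\ell^2(\mathbb Z/n)$, with $\omega=e^{2\pi i/n}$, define
$$
W_{a,b}\,\delta_x=\omega^{bx}\delta_{x+a},\qquad J_n\delta_x=\delta_{-x}.
$$
The $W_{a,b}$ span $M_n(\mathbb C)$ and form a group up to scalars. Moreover $(W_{a,b}J_n)^2=\omega^{-ab}1$. (Such products appear as phase-point operators in [Wo].)

Let $\Gamma$ be the group of unitaries of $M$ all of whose components are scalar multiples of operators $W_{a,b}$. Let $Z\subseteq\Gamma$ be the group of central unitaries of $M$. Put $J=\bigoplus_jJ_{n_j}$ and
$$
\Sigma=\{U\in\Gamma J:U^2=1\}.
$$
The set $\Gamma J$ is a finite union of cosets of $Z$, and each of them contains exactly $2^p$ elements of $\Sigma$. Every $U\in\Sigma$ equals $1-2P$ for a projection $P\in M$, so $d(UY,Y)\le2\lambda$.

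Let $L$ be the least minimizer on $[Y]$ of
$$\Phi(X)=\sum_{U\in\Sigma}d(UY,X).$$
A central self-adjoint unitary $c$ satisfies $c\Sigma=\Sigma$. Hence $\Phi(cL)=\Phi(L)$, and so $cL=L$. Such unitaries span the centre, so $L$ is $Z$-invariant.

It follows that, for $U\in\Gamma J$, the number $d(UY,L)$ depends only on the coset $ZU$. Left multiplication by an element of $\Gamma$ permutes these cosets. Therefore, for $g\in\Gamma$,
$$
\Phi(gL)=\sum_{U\in\Sigma}d(g^{-1}UY,L)=\Phi(L).
$$
Thus $L\subseteq gL$ for all $g\in\Gamma$. So $L$ is invariant under $\Gamma$, and hence under $M$. Finally,
$$
|\Sigma|\,d(Y,L)=\Phi(L)\le\Phi(Y)\le2\lambda|\Sigma|.
$$

**Step 2: $\partial(a)<\infty$ for every $a\in M$.** Now let $M$ be arbitrary. We may take $a$ self-adjoint, with spectral measure $E$. We claim that $\varphi(B)=\partial(E(B))$ is bounded on Borel sets.

Unboundedness would be witnessed by countably many vectors, which lie in a separable subspace reducing $a$ and $Q$. So, in proving the claim, we may assume that $V$ has a countable orthonormal basis $(v_n)$. Put $\mu(B)=\sum_n2^{-n}\|E(B)v_n\|^2$.

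The Borel sets modulo null sets form a complete metric space under $\mu(B\triangle C)$, and $E$ is strongly continuous on it. By Baire's theorem, $\varphi\le k$ on some ball of radius $\epsilon>0$. Since
$$1-2E(B\triangle C)=(1-2E(B))(1-2E(C)),$$
we have $\varphi(B\triangle C)\le\varphi(B)+\varphi(C)$. Hence $\varphi(B)\le2k$ whenever $\mu(B)<\epsilon$.

Each point has a punctured neighbourhood of measure less than $\epsilon$. By compactness, the spectrum of $a$ is a finite disjoint union of singletons and sets of measure less than $\epsilon$. Subadditivity of $\varphi$ now proves the claim.

By Step 1, every simple Borel function $b$ of $a$ has an invariant subspace within distance $2\sup\varphi$ of $Y$. So $\partial(b)\le2\sup\varphi$. Taking a norm limit gives $\partial(a)<\infty$.

**Step 3: some $L_0\in[Y]$ is $M$-invariant.** This step follows [MPR, §3]. By Step 2, Baire's theorem in the Banach space $M$, and subadditivity, $\partial$ is bounded on $M$. In particular $\lambda<\infty$.

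Put $\delta(a)=Q^\perp a|_Y$. Choose $a_0\in M$ with $\delta(a_0)$ of maximal rank $r$, and let $Y_0=\ker\delta(a_0)$. We claim that $\delta(a)Y_0\subseteq\operatorname{ran}\delta(a_0)$ for all $a\in M$.

Otherwise take $x\in Y_0$ with $\delta(a)x\notin\operatorname{ran}\delta(a_0)$, and take $x_1,\dots,x_r$ with linearly independent images under $\delta(a_0)$. For small $t\neq0$, the images of $x_1,\dots,x_r,x/t$ under $\delta(a_0+ta)$ are independent. This contradicts maximality.

Thus $L_0=\overline{\operatorname{span}}\,MY_0$ lies between $Y_0$ and $Y\oplus\operatorname{ran}\delta(a_0)$, as required.

**Step 4: the bound.** Take $\mathcal A$ from Lemma 3.1, and put $\mathcal N=zM\oplus\mathcal A$. Since $zM$ is a product of matrix algebras, $\mathcal N$ is generated by an upward directed family of finite-dimensional unital $*$-subalgebras $\mathcal N_\alpha$.

Let $L_\alpha$ be the least minimizer of $d(Y,\cdot)$ on the lattice of $\mathcal N_\alpha$-invariant members of $[Y]$. The integers $d(Y,L_\alpha)$ are nondecreasing in $\alpha$, and are at most $2\lambda$ by Step 1. So they are constant for $\alpha\ge\alpha_0$, say.

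For $\beta\ge\alpha\ge\alpha_0$, the space $L_\beta$ is then also a minimizer for $\mathcal N_\alpha$, whence $L_\alpha\subseteq L_\beta$. Since $d(L_{\alpha_0},L_\beta)\le4\lambda$, the net is eventually equal to a single space $L$. This space is $\mathcal N$-invariant, and $d(Y,L)\le2\lambda$.

The difference $P_L-P_{L_0}$ of the orthogonal projections has finite rank and commutes with $\mathcal N$. By Lemma 3.1(b) it is supported on $z$, so it commutes with $M$. As $P_{L_0}\in M'$, we get $P_L\in M'$. ∎

### 3.3 Proof of the bounds in Theorem C

(1) As in [KP], we pass to the graph. Let $M$ act diagonally on $V=H\oplus H$, and let $Y=\{(x,Tx):x\in H\}$. The map $(x,y)\mapsto y-Tx$ identifies $V/Y$ with $H$, and shows that $\partial(a)=\operatorname{rk}[T,a]$. By Proposition 3.3 and (1), $\kappa$ is finite and there is an $M$-invariant $L$ with $d(Y,L)\le4\kappa$.

The quadratic form $\|y\|^2-\|T\|^2\|x\|^2$ on $L$ is represented by a self-adjoint operator on $L$ commuting with $M$. Let $L_+$ and $L_-$ be its spectral subspaces for $(0,\infty)$ and $(-\infty,0]$. Both are $M$-invariant.

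The form is nonpositive on $Y$, so $L_+\cap Y=0$ and $\dim L_+\le\dim L/(L\cap Y)$. Consequently
$$
\dim Y/(Y\cap L_-)\le\dim Y/(Y\cap L)+\dim L_+\le d(Y,L)\le4\kappa.\tag{6}
$$

On the closed space $L_-$ we have $\|y\|\le\|T\|\|x\|$. So $L_-$ is the graph of an operator of norm at most $\|T\|$, defined on a closed $M$-invariant subspace of $H$ and commuting with $M$. Extend it by zero on the orthogonal complement to obtain $S\in M'$. By (6), $S$ and $T$ agree on a subspace of codimension at most $4\kappa$.

(2) Put $F=T-S$ and $R=\operatorname{ran}F+\operatorname{ran}F^*$. By Lemma 3.1(a), $z^\perp=p_1+p_2$ with both $p_i$ injective on $z^\perp R$. Then $p_1^\perp=z+p_2$ is injective on $R$, so
$$
\kappa\ge\operatorname{rk}(p_1^\perp Fp_1)=\operatorname{rk}(Fp_1)=\operatorname{rk}(p_1F^*)=\operatorname{rk}(z^\perp F^*).
$$
Since $\operatorname{rk}(zF^*)\le m$, we obtain $\operatorname{rk}F\le\kappa+m$. If $z=0$, this gives $\operatorname{rk}F=\kappa$, and uniqueness follows from Lemma 3.1(b). ∎

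## 4. Masas

### 4.1 Proof of Theorem B

By Lemma 2.1, it suffices to find a decomposition of cost at most $\kappa=\kappa(T)$. By Theorem C, we may subtract an element of $\mathcal D$ and assume that $T$ has finite rank. We shall compress $T$ to a finite matrix containing many copies of it, decompose that matrix, and recover $T$ from a suitable copy.

Put $R=\operatorname{ran}T+\operatorname{ran}T^*$. Call a vector *finitely supported* if it is fixed by a finite sum of atoms. Choose a finite sum of atoms $e$ that fixes all finitely supported vectors of $R$. Then $R_1=e^\perp R$ contains no nonzero finitely supported vector, and $R\subseteq eH\oplus R_1$.

**Claim.** *For every $N$ there are pairwise orthogonal projections $p_1,\dots,p_N\le e^\perp$ in $\mathcal D$, each injective on $R_1$.*

Let $R_2=R_1\cap zH$. For every finite sum of atoms $f$, the projection $z-f$ is injective on $R_2$. Since $\dim R_2<\infty$, so is some finite sum of atoms below $z-f$. Inductively we find orthogonal projections $p_1',\dots,p_N'\le z-e$, each injective on $R_2$. Lemma 3.1(a) gives orthogonal projections $p_1'',\dots,p_N''\le z^\perp$, each injective on $z^\perp R_1$. The sums $p_i=p_i'+p_i''$ prove the claim.

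**Compression.** Let $s=\dim R_1$ and $q=\operatorname{rk}T+6\kappa+1$. Take projections $p_{li}$, for $1\le l\le q$ and $1\le i\le s$, as in the claim.

Every linear functional on $R_1$ has the form $\langle\cdot,\xi\rangle$ with $\xi\in p_{li}H$. So we can choose unit vectors $\xi_{li}\in p_{li}H$ such that, for each $l$, the $s$ functionals $\langle\cdot,\xi_{li}\rangle$ are linearly independent on $R_1$. Put $X_l=\operatorname{span}_i\xi_{li}$. Then $P_{X_l}:R_1\to X_l$ is bijective.

The space $X=eH\oplus X_1\oplus\dots\oplus X_q$ has an orthonormal basis consisting of the $\xi_{li}$ and one unit vector from each atom below $e$. Regard $A=P_XTP_X$ as a matrix in this basis. Each coordinate projection of $X$ is the restriction of a projection of $\mathcal D$ that commutes with $P_X$. Hence $\kappa(A)\le\kappa$, and Proposition 2.2 gives a decomposition
$$
A=\Delta+F+\sum_jG_j
$$
of cost at most $\kappa$, with $\Delta$ diagonal and with coordinate projections $e_j$. Extend all these operators by zero on $X^\perp$.

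Terms with $w_j=1$ are diagonal, and we absorb them into $\Delta$. For the other terms, both $\operatorname{rk}e_j$ and $\operatorname{rk}G_j$ are at most $w_j\le3\lfloor w_j/2\rfloor$. Therefore
$$
\sum_j\operatorname{rk}e_j\le3\kappa,\qquad\operatorname{rk}\Delta\le\operatorname{rk}T+3\kappa.
$$
By the choice of $q$, there is an $l$ such that $\Delta$ and all the $e_j$ vanish on $X_l$.

**Recovery.** Let $\theta:X_l\to R_1$ be the inverse of $P_{X_l}|_{R_1}$, and set $\Theta=e+\theta P_{X_l}$. Then $\Theta=\Theta P_X$, and $\Theta$ is the identity on $eH\oplus R_1\supseteq R$. Hence
$$
T=\Theta T\Theta^*=\Theta A\Theta^*=\Delta e+\Theta F\Theta^*+\sum_j\Theta G_j\Theta^*.\tag{7}
$$
Here $\Delta e\in\mathcal D$. The projections $e_j'=ee_j\in\mathcal D$ are pairwise orthogonal and satisfy $\Theta e_j=e_j'=e_j'\Theta$. So $(e_j')^\perp\Theta=\Theta e_j^\perp$, which gives
$$
(e_j')^\perp\Theta G_j\Theta^*(e_j')^\perp=0,\qquad w(e_j',\Theta G_j\Theta^*)\le w_j.
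$$
Thus (7) is a decomposition of cost at most $\kappa$. ∎

### 4.2 Proof of the bounds in Theorem A

Finiteness of $\kappa$ is part of Theorem C. By Theorem B, there is a decomposition $T=D_0+F+\sum_jG_j$ of cost $\kappa$. Put $f=1-\sum_{j\text{ open}}e_j$ and
$$
B=f(T-F)f=D_0f+\sum_{j\text{ closed}}G_j.
$$
Then
$$
T=B+F+\sum_{j\text{ open}}(G_j+D_0e_j),\tag{8}
$$
and $B$ lies in the von Neumann algebra
$$\mathcal B=\mathcal D+\sum_{j\text{ closed}}e_jB(H)e_j.$$

Let $E\in\mathcal B$ be the spectral projection of $|B|$ for $(\|T\|,\infty)$. Nonzero vectors $x\in EH$ satisfy $\|Bx\|>\|T\|\|x\|$, whereas $\|Bx\|\le\|T\|\|x\|$ on $\ker(fFf)$. Hence $\operatorname{rk}E\le\operatorname{rk}F$. So $B'=BE^\perp\in\mathcal B$ satisfies
$$
\|B'\|\le\|T\|,\qquad\operatorname{rk}(B-B')\le\operatorname{rk}F.
$$

For each closed $j$, replace the direct summand $B'e_j$ of $B'$ by $\mu_je_j$, where $\mu_j$ is an eigenvalue of $B'|_{e_jH}$. This is a change of rank at most $w_j-1$, and it does not increase the norm. The result is an operator $D\in\mathcal D$ with $\|D\|\le\|T\|$. By (8) and (5),
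$$
\operatorname{rk}(T-D)\le2\operatorname{rk}F+\sum_j(w_j-1)\le2\kappa.
$$
By Theorem C(2), the same $D$ satisfies $\operatorname{rk}(T-D)\le\kappa+m$. ∎

## 5. Sharpness

### 5.1 Theorem A

If $m=\infty$, place the matrix from Corollary 2.3 on $3k$ atoms and extend it by zero. This operator has $\kappa=k$ and $\rho=2k$.

Suppose that $m<\infty$ and $\dim H=\infty$, and put $s=\min(k,m)$. Choose unit vectors $\varepsilon_1,\dots,\varepsilon_s$ in the ranges of distinct atoms, and orthonormal vectors $u_1,\dots,u_k\in z^\perp H$. Writing $x\otimes y^*=\langle\cdot,y\rangle x$, let
$$
T=\sum_{i\le s}(\varepsilon_i\otimes u_i^*+u_i\otimes\varepsilon_i^*)+\sum_{s<i\le k}u_i\otimes u_i^*.
$$
For a projection $P\in\mathcal D$, either $P\varepsilon_i=0$ or $P^\perp\varepsilon_i=0$. So each index $i$ contributes rank at most one to $P^\perp TP$, and $\kappa(T)\le k$.

If $D\in\mathcal D$ and $T-D$ has finite rank, then $D=Dz$ by Lemma 3.1(b). The compression of $T-D$ to the span of the $\varepsilon_i$ and $u_i$ is therefore the direct sum of $s$ matrices of the form $\left(\begin{smallmatrix}*&1\\1&0\end{smallmatrix}\right)$ and an identity matrix of size $k-s$. Thus $\rho(T)\ge k+s$. The upper bound in Theorem A now forces $\kappa(T)=k$ and $\rho(T)=k+s$. ∎

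### 5.2 Theorem C

We use acyclic digraphs in which every directed cut contains at most about a quarter of the edges. Such digraphs were studied in [ABGLS]. A simple multigraph version suffices here.

Fix $N\ge n\ge2$. The vertices are $1,\dots,N+n-1$. For each $1\le t\le N$ and $0\le i<j<n$, include a separate edge from $t+i$ to $t+j$. There are $N\binom n2$ edges.

For a vertex set $C$, let $\mathrm{out}(C)$ and $\mathrm{in}(C)$ count the edges leaving and entering $C$. Each $t$ contributes at most $n^2/4$ to their sum.

The difference $\mathrm{out}(C)-\mathrm{in}(C)$ is the sum over $C$ of outdegree minus indegree. Vertices $v$ with $n\le v\le N$ have both degrees equal to $\binom n2$. The other $2(n-1)$ vertices have outdegree at most $\binom n2$. So the difference is at most $n^3$, and
$$
\mathrm{out}(C)\le Nn^2/8+n^3/2.
$$

Let $H$ have an orthonormal basis consisting of two vectors $x_\gamma,y_\gamma$ for each edge $\gamma$. For a vertex $v$, let $P_v$ project onto the span of those $x_\gamma$ for which $\gamma$ has tail $v$ and those $y_\gamma$ for which $\gamma$ has head $v$. Let $M$ be the abelian algebra spanned by the $P_v$, and define
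$$Tx_\gamma=y_\gamma,\qquad Ty_\gamma=0.$$
For $P=\sum_{v\in C}P_v$ we have $\operatorname{rk}(P^\perp TP)=\mathrm{out}(C)$.

If $S\in M'$, then $\langle Sx_\gamma,y_{\gamma'}\rangle=0$ unless the head of $\gamma'$ is the tail of $\gamma$. In that case $\gamma'$ has a strictly smaller tail than $\gamma$. So, when the edges are ordered by their tails, the matrix $\big(\langle(T-S)x_\gamma,y_{\gamma'}\rangle\big)$ is unitriangular. Hence $\rho(T)\ge N\binom n2$, and
$$
\frac{\rho(T)}{\kappa(T)}\ge\frac{N\binom n2}{Nn^2/8+n^3/2}.
$$
With $N=n^2$, the right side equals $4(n-1)/(n+4)$, which tends to $4$. ∎

## References

[ABGLS] N. Alon, B. Bollobás, A. Gyárfás, J. Lehel and A. Scott, *Maximum directed cuts in acyclic digraphs*, J. Graph Theory 55 (2007), 1–13.

[JP] B. E. Johnson and S. K. Parrott, *Operators commuting with a von Neumann algebra modulo the set of compact operators*, J. Funct. Anal. 11 (1972), 39–61.

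[Ka] T. Karam, *High-rank subtensors of high-rank tensors*, Advances in Combinatorics 2026:10; arXiv:2207.08030.

[KP] D. Kazhdan and A. Polishchuk, *Almost invariant subspaces and operators*, arXiv:2107.08085.

[Lo] L. Lovász, *Selecting independent lines from a family of lines in a space*, Acta Sci. Math. (Szeged) 42 (1980), 121–131.

[LP] L. Lovász and M. D. Plummer, *Matching Theory*, North-Holland, 1986.

[MPR] L. W. Marcoux, A. I. Popov and H. Radjavi, *On almost-invariant subspaces and approximate commutation*, J. Funct. Anal. 264 (2013), 1088–1111; arXiv:1204.4621.

[Po] S. Popa, *The commutant modulo the set of compact operators of a von Neumann algebra*, J. Funct. Anal. 71 (1987), 393–408.

[PR] A. Polishchuk and J. Ryan, *Almost invariant elements in modular lattices and subspaces*, arXiv:2612.00906.

[Wo] W. K. Wootters, *A Wigner-function formulation of finite-state quantum mechanics*, Ann. Physics 176 (1987), 1–21.
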